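\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ov}{\overline}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Uniqueness and optimal regularity for singular nonhomogeneous quasilinear problems in rough domains}
\author{Claude}
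\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the problem
\[
-\De_pu-\mu\De_qu=f(x)u^{-\de},\ u>0\ \text{ in }\Om;\qquad u=0\ \text{ on }\pa\Om,
\]
where $\Om$ is a bounded domain, $1<q<p$, $0\le\mu\le1$, $\de>0$, and $f$ is comparable to $d^{-\ba}$ near $\pa\Om$, with $d$ the distance to the boundary. For $C^2$ domains, Giacomoni, Kumar and Sreenadh found a solution when $\ba<p$, and showed that it is comparable to $d^\tau$, $\tau=\frac{p-\ba}{p-1+\de}$, when $\ba+\de>1$. We characterize the domains in which this is true: among all bounded domains, they are those whose boundary H\"older exponent $\al_p(\Om)$ for the $p$-Laplacian is strictly larger than $\tau$. The same condition is equivalent to the optimal regularity $u\in C^{0,\tau}(\ov\Om)$ with zero boundary values. Whenever $\al_p(\Om)>0$, for instance in every Lipschitz domain, we obtain existence for all $\ba<p$ and, for $\ba+\de>1$, the exact H\"older exponent and the exact Sobolev threshold. Uniqueness, previously known for this operator when $\ba<2-\frac1p$, is proved for every nonnegative locally integrable weight. For $\ba+\de\le1$ we find the sharp moduli of continuity of the normal under which the estimates of the smooth case persist.

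\medskip
\noindent\textbf{Key words:} singular $(p,q)$-equations, rough domains, comparison principle, strong barriers, optimal H\"older and Sobolev regularity.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35J75, 35J92, 35B65, 35B51, 31C45.
\end{abstract}

\section{Introduction}

This paper is concerned with the existence, uniqueness and boundary regularity of solutions to
\[
(P)\qquad\left\{\begin{aligned}-\De_pu-\mu\De_qu&=f(x)u^{-\de},\quad u>0&&\text{in }\Om,\\ u&=0&&\text{on }\pa\Om.\end{aligned}\right.
\]
Here $\Om\subset\R^N$, $N\ge2$, is a bounded domain, $1<q<p<\infty$, $\de>0$ and $\mu\in[0,1]$. The value $\mu=1$ gives the $(p,q)$-Laplacian and $\mu=0$ the $p$-Laplacian. No regularity of $\pa\Om$ is assumed unless it is stated. We put $d(x)=\operatorname{dist}(x,\R^N\setminus\Om)$ and $\Om_t=\{x\in\Om:d(x)<t\}$. Except in Theorem \ref{thm:comp}, the weight satisfies
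\begin{equation}\label{eq:f}
0\le f\in L^\infty_{loc}(\Om),\qquad c_1d^{-\ba}\le f\le c_2d^{-\ba}\quad\text{in }\Om_{r_*},
\end{equation}
for some $\ba\ge0$ and $c_1,c_2,r_*>0$. We write $g\asymp h$ if $g/h$ lies between two positive constants, and
\[
\tau=\frac{p-\ba}{p-1+\de},\qquad\bar\tau=\min\{\tau,1\}.
\]
Thus $\tau>0$ means $\ba<p$, and $\tau<1$ means $\ba+\de>1$.

For the Laplacian in a smooth domain, the theory goes back to Crandall, Rabinowitz and Tartar \cite{CRT}. For $f\asymp1$, Lazer and McKenna \cite{LM} found the threshold $\de<3$ for finite energy, and Gui and Lin \cite{GL} obtained the optimal H\"older exponent. For the $p$-Laplacian, weights of the form \eqref{eq:f} were treated by Bougherara, Giacomoni and Hern\'andez \cite{BGH}, and summable weights by Canino, Sciunzi and Trombetta \cite{CST}. More recently, Le \cite{Le} obtained exact boundary asymptotics and optimal H\"older and Sobolev regularity in $C^2$ domains for $\mu=\ba=0$, allowing also a gradient term.

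Our starting point is the work of Giacomoni, Kumar and Sreenadh \cite{GKS} on the case $\mu=1$, $\pa\Om\in C^2$. Their main theorem provides, for $\ba<p$, a solution comparable to $d$, to $d\log^{1/(p-\ba)}(R_0/d)$ or to $d^\tau$, according as $\ba+\de$ is smaller than, equal to or larger than $1$, and describes its Sobolev regularity. They prove uniqueness for $\ba<2-\frac1p$ and non-existence for $\ba\ge p$. For $\ba+\de\ge1$ they obtain H\"older continuity with an unspecified exponent. Their barriers are functions of $d$, and so depend on the smoothness of the boundary.

In nonsmooth domains, the closest results that we know concern homogeneous operators. Guo, Li and Zhang \cite{GLZ} studied the Laplacian with $\ba=0$ in Lipschitz domains. They showed that the growth of $u$ at a boundary point is governed by the comparison of $\tau$ with the frequency of the limiting cone; critical cones were analysed further by Wu and Zhang \cite{WZ}. Hara \cite{H2} extended the strong barriers of Ancona \cite{An} to homogeneous operators of $p$-Laplace type under a capacity density condition, with an unspecified decay exponent. In \cite{H1} he gave criteria for the existence of a unique continuous solution, and of a finite energy solution when $\de<1$. For $\mu=0$, these two papers already yield existence for $\ba<p$ under that condition.

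Our aim is to determine exactly which domains admit the estimate $u\asymp d^\tau$, and to describe the solution in the others. We need two definitions.

\begin{Definition}\label{def:sol}
Let $u\in W^{1,p}_{loc}(\Om)$ be bounded below by a positive constant on each compact subset of $\Om$. We call $u$ a \emph{subsolution} (\emph{supersolution}) if
\[
\int_\Om\big(|\na u|^{p-2}+\mu|\na u|^{q-2}\big)\na u\cdot\na\phi\ \le\ (\ge)\ \int_\Om fu^{-\de}\phi\qquad\text{for all }0\le\phi\in C_c^\infty(\Om),
\]
and a \emph{local solution} if it is both. We write $u\le0$ on $\pa\Om$ if $(u-\e)^+\in W^{1,p}_0(\Om)$ for all $\e>0$. A \emph{solution of $(P)$} is a local solution with $u\le0$ on $\pa\Om$.
\end{Definition}

The condition $u^\gamma\in W^{1,p}_0(\Om)$ for some $\gamma\ge1$, used in \cite{GKS}, implies $u\le0$ on $\pa\Om$, because $(u-\e)^+$ is a Lipschitz function of $u^\gamma$.

\begin{Definition}\label{def:alpha}
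A bounded function $0\le v\in W^{1,p}_{loc}(B)$ is \emph{admissible} in the ball $B$ if $-\De_pv\le0$ in $B$ and $v=0$ a.e.\ in $B\cap\{d<\e\}$ for some $\e>0$. We say that $\Om$ satisfies $(H_\al)$ if there is $C$ such that
\[
\sup_{B_r(\xi)}v\le C\Big(\frac rR\Big)^\al\sup_{B_R(\xi)}v
\]
for all $\xi\in\pa\Om$, $0<r<R$ and all $v$ admissible in $B_R(\xi)$. We set
\[
\al_p(\Om)=\sup\{\al\in[0,1):\Om\text{ satisfies }(H_\al)\}.
\]
\end{Definition}

This is the usual uniform boundary H\"older exponent for the $p$-Laplacian. It is positive if $\R^N\setminus\Om$ is uniformly $p$-thick, hence for all Lipschitz domains, and for all domains if $p>N$. It equals $1$ for $C^1$ domains and convex domains; see Proposition \ref{prop:alpha}. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $\Om$ be any bounded domain and let $0\le\ba<p$.
\begin{enumerate}
\item[(i)] If $\al_p(\Om)>0$, then $(P)$ has a unique solution $u$. For every $s\in(0,\al_p(\Om))$ with $s\le\tau$, we have $u\le Cd^s$, $u\in C^{0,s}(\ov\Om)$ and $u^{1/s}\in W^{1,p}_0(\Om)$.
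\item[(ii)] If $\ba+\de>1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\tau<\al_p(\Om)$;
\item[(b)] $(P)$ has a solution with $u\asymp d^\tau$ in $\Om$;
\item[(c)] $(P)$ has a solution $u\in C^{0,\tau}(\ov\Om)$ which vanishes on $\pa\Om$.
\end{enumerate}
In that case $u\notin C^{0,s}(\ov\Om)$ for every $s>\tau$.
\end{enumerate}
\end{Theorem}

Condition (a) involves neither $q$ nor $\mu$, and equality is excluded. The Sobolev regularity can be determined whether or not (a) holds.

\begin{Theorem}\label{thm:sob}
Let $\al_p(\Om)>0$, $\ba<p$ and $\rho>0$. Suppose that $\ba+\de\ge1$, or that $|\Om_t|\le Ct$ for all $t>0$. Then the solution of $(P)$ satisfies
\[
u^\rho\in W^{1,p}_0(\Om)\quad\Longleftrightarrow\quad\int_\Om d^{\,p(\rho\bar\tau-1)}\,dx<\infty .
\]
\end{Theorem}

In a Lipschitz domain the condition reads $\rho>\frac{p-1}{p\bar\tau}$. For $\ba+\de>1$ this threshold should replace the value $\frac{(p-1)(\ba+\de-1)}{p-\ba}$ printed in \cite[Theorem 1.4]{GKS}. It already occurs as a sufficient condition in the proof of \cite[Lemma 2.4]{GKS}, and the two values give the same condition when $\rho=1$. If $|\Om_t|\asymp t^{N-m}$ for small $t$ and $\ba+\de\ge1$, the condition is $p(1-\rho\tau)<N-m$. For $p=2$ and $\ba=0$ in the Koch snowflake, the Lazer--McKenna threshold $3$ thus becomes $4/m-1$, with $m=\log4/\log3$.

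Uniqueness comes from a comparison principle with no restriction on the growth of the weight and no boundary condition on the supersolution.

\begin{Theorem}\label{thm:comp}
Let $\Om$ be any bounded domain and $0\le f\in L^1_{loc}(\Om)$. If $u$ is a subsolution with $u\le0$ on $\pa\Om$ and $v$ is a supersolution, then $u\le v$ a.e.\ in $\Om$. In particular, $(P)$ has at most one solution.
\end{Theorem}

The non-existence result also needs no condition at the boundary.

\begin{Theorem}\label{thm:non}
If $\ba\ge p$, there is no supersolution in any bounded domain.
\end{Theorem}

We next describe $u$ when (a) may fail. For $\sg>0$, let $Q_\sg$ be the least $p$-superharmonic majorant of $d^\sg$ in $\Om$.

\begin{Theorem}\label{thm:Q}
Let $\al_p(\Om)>0$, $\ba<p$ and $\ba+\de>1$. Let $u$ solve $(P)$, and let $u_0$ solve $(P)$ with $\mu=0$. Then $u\asymp u_0$ and, for every $\sg\in(0,\tau)$,
\begin{equation}\label{eq:Q}
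c\,Q_\tau\le u\le C_\sg Q_\sg\le C_\sg Q_\tau^{\sg/\tau}\qquad\text{in }\Om .
\end{equation}
Consequently,
\[
\sup\{s\in(0,1):u\in C^{0,s}(\ov\Om)\}=\sup\{s\in(0,1):Q_\tau/d^s\in L^\infty(\Om)\}.
\]
In general one cannot take $\sg=\tau$ in \eqref{eq:Q}.
\end{Theorem}

For $\ba+\de\le1$ a finer scale of domains is relevant. A \emph{modulus} is a continuous, concave, increasing function $\omega$ with $\omega(0)=0$. A domain is of class $C^{1,\omega}$ if it is locally the epigraph of a $C^1$ function whose gradient has modulus of continuity $C\omega$.

\begin{Theorem}\label{thm:weak}
Let $\Om$ be of class $C^{1,\omega}$ and let $u$ solve $(P)$.
\begin{enumerate}
\item[(i)] If $\ba+\de<1$ and $\int_0^1\omega(t)\frac{dt}t<\infty$, then $u\asymp d$ and $u$ is Lipschitz on $\ov\Om$.
\item[(ii)] If $\ba+\de=1$ and $\omega(t)\log\frac1t\to0$ as $t\to0$, then $u\asymp\Theta(d)$ and $u$ has modulus of continuity $C\Theta$. Here $\Theta(t)=t\log^{1/(p-\ba)}(R_0/t)$ with $R_0$ large.
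\item[(iii)] Both conditions are sharp. For every modulus with $\int_0^1\omega(t)\frac{dt}t=\infty$, the upper bound in (i) fails in some $C^{1,\omega}$ domain. If $\omega(t)=1/\log\frac1t$ near $0$, the upper bound in (ii) fails in some $C^{1,\omega}$ domain.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\ba<p$ and $\ba+\de>1$. Then (b) and (c) of Theorem \ref{thm:main} hold in every $C^1$ domain and every convex domain. If $p>N$, they hold in all bounded domains if and only if $\tau<\frac{p-N}{p-1}$.
\end{Corollary}

\begin{Remark}
Two questions are not settled here. For $\ba+\de\le1$, Theorem \ref{thm:weak} is sharp in the scale of moduli, but it does not characterize individual domains. In borderline situations such as the critical cones of \cite{GLZ,WZ}, estimate \eqref{eq:Q} gives the exponent of $u$ but not the lower order corrections.
\end{Remark}

Since no explicit barriers are available in a general domain, the proofs rest on three other devices.
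\begin{enumerate}
\item[(i)] The upper bound in Theorem \ref{thm:main} comes from a weighted blow-up argument, under which both the $q$-Laplacian and the reaction disappear.
\item[(ii)] For the converse, a solution comparable to $d^\tau$ blows up to a strong barrier in the sense of Ancona \cite{An}. A power slightly larger than one of this barrier is again a strong barrier. A Liouville theorem, based on the inequality of D\'iaz and Sa\'a \cite{DS}, then gives $(H_\al)$ for some $\al>\tau$.
\item[(iii)] Theorem \ref{thm:Q} follows from a comparison lemma that tolerates errors of relative size $d^\kappa$. It is proved by a finite De Giorgi type iteration in which Hardy's inequality replaces Sobolev's.
\end{enumerate}

The paper is organized as follows. Section 2 contains the proofs of Theorems \ref{thm:main} and \ref{thm:sob}, apart from uniqueness. Theorems \ref{thm:comp} and \ref{thm:non} are proved in Section 3, which does not use those two theorems. Section 4 is devoted to Theorems \ref{thm:Q} and \ref{thm:weak} and Corollary \ref{cor}.

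\section{Existence results}

We write $A_r(X)=|X|^{r-2}X$ and
\[
\A=A_p+\mu A_q,\qquad L_\mu u=-\operatorname{div}\A(\na u),\qquad a(t)=t^{p-1}+\mu t^{q-1}.
\]
The field $\A$ is strictly monotone, and
\begin{equation}\label{eq:mono}
(A_p(X)-A_p(Y))\cdot(X-Y)\ge c(|X|+|Y|)^{p-2}|X-Y|^2 .
\end{equation}
Suprema of Sobolev functions are essential suprema. By mollification, the inequalities in Definition \ref{def:sol} extend to bounded nonnegative $\phi\in W^{1,p}(\Om)$ with compact support. We use \cite{HKM} for the basic properties of $p$-superharmonic functions, together with the following known estimates.

\begin{enumerate}
\item[(R1)] (Harnack inequality and gradient estimate, \cite[Section 1]{L91}.) Let $\theta\in[0,1]$, and let $0\le v\in W^{1,p}(B_2)$ satisfy $|\theta\De_pv+(1-\theta)\De_qv|\le K$ in $B_2$ and $\inf_{B_1}v\le K$. Then $\|v\|_{C^{1,\gamma_0}(B_1)}\le C$, where $\gamma_0>0$ and $C$ depend only on $N,p,q,K$. The estimate is uniform in $\theta$ because $g(t)=\theta t^{p-1}+(1-\theta)t^{q-1}$ satisfies $g(1)=1$ and $q-1\le tg'/g\le p-1$. The weak Harnack inequality of \cite{L91} also gives the strong minimum principle for $L_\mu v\ge0$.
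\item[(R2)] (Local maximum principle, \cite{Tr}.) If $v\ge0$ and $L_\mu v\le\e$ in $B_2$, then
\[
\sup_{B_1}v\le C(N,p)\big(\|v\|_{L^p(B_2)}+\e^{1/(p-1)}+\mu^{1/(p-q)}\big).
\]
The relevant structure conditions are $\A(X)\cdot X\ge|X|^p$ and $|\A(X)|\le2|X|^{p-1}+\mu^{(p-1)/(p-q)}$.
\end{enumerate}

Condition $(H_\al)$ is invariant under translations and dilations, with the same constant. If $R>\diam\Om$, an admissible function has compact support in $B_R(\xi)$ and therefore vanishes. Hence it suffices to verify $(H_\al)$ for small $R$.

\begin{Proposition}\label{prop:alpha}
\begin{enumerate}
\item[(i)] Suppose that $\operatorname{cap}_p(\ov B_r(\xi)\setminus\Om,B_{2r}(\xi))\ge c\,r^{N-p}$ for all $\xi\in\pa\Om$ and small $r$, that is, $\R^N\setminus\Om$ is uniformly $p$-thick. Then $\al_p(\Om)>0$.
\item[(ii)] If $p>N$, then $\al_p(\Om)\ge\frac{p-N}{p-1}$, with equality for $\Om=B_1\setminus\{0\}$.
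\item[(iii)] If $\Om$ is convex or of class $C^1$, then $\al_p(\Om)=1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $v\le1$ be admissible in $B_R(\xi)$.

(i) Take a smooth $\vartheta$ with values in $[0,1]$, equal to $0$ on $B_{R/4}(\xi)$ and to $1$ near $\pa B_{R/2}(\xi)$. Let $h$ be $p$-harmonic in $\Om\cap B_{R/2}(\xi)$ with Sobolev boundary values $\vartheta$. Then $v\le h$. Maz'ya's boundary estimate \cite[Theorem 6.18]{HKM} gives $h\le C(r/R)^\al$ in $\Om\cap B_r(\xi)$, with $\al>0$ and $C$ independent of $\xi$ and of small $R$.

(ii) Let $\al=\frac{p-N}{p-1}$. Comparison in the punctured ball gives $v\le(|x-\xi|/R)^\al$. For $\Om=B_1\setminus\{0\}$, the functions $(|x|^\al-\e)^+$ are admissible in $B_{1/2}$ and exclude larger exponents.

(iii) Fix $\theta\in(0,1/8)$. For $R\le R(\theta)$ there is a unit vector $e$ such that $\Om\cap B_R(\xi)\subset\{(x-\xi)\cdot e>-\theta R\}$. Thus $v=0$ in $B_{R/4}(y)$, where $y=\xi-(\theta+\frac14)Re$. Compare $v$ with the radial $p$-harmonic function in $B_{R/2}(y)\setminus\ov B_{R/4}(y)$ which equals $0$ on the inner sphere and $1$ on the outer one. This gives $v\le C(N,p)\theta$ in $B_{\theta R}(\xi)$. Given $\al<1$, choose $\theta$ with $C(N,p)\theta\le\theta^\al$ and iterate.
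\end{proof}

We begin the study of $(P)$ with interior estimates, which hold in every domain.

\begin{Lemma}\label{lem:low}
Let $v$ be a supersolution. Suppose that $v\ge m\ge0$ and $f\ge F$ in $B_r(x)\Subset\Om$, and that $\la>0$ satisfies $Na(\la)\le rF(m+r\la)^{-\de}$. Then $v\ge m+c_0r\la$ in $B_{r/2}(x)$, where $c_0=c_0(q)>0$.
\end{Lemma}

\begin{proof}
Put $z(y)=m+\int_{|y-x|}^ra^{-1}(a(\la)t/r)\,dt$. Then $L_\mu z=Na(\la)/r$ and $z\le m+r\la$. Hence $L_\mu z\le fv^{-\de}$ on $\{z>v\}$, and testing with $(z-v)^+\in W^{1,p}_0(B_r(x))$ gives $z\le v$. Since $a(k\la)\le k^{q-1}a(\la)$ for $k\le1$, the integrand is at least $2^{-1/(q-1)}\la$ for $t\ge r/2$.
\end{proof}

\begin{Lemma}\label{lem:int}
Let $\ba<p$ and let $u$ be a local solution. Then $u\in C^1(\Om)$ and
\begin{equation}\label{eq:int}
|\na u|\le C\frac ud,\qquad fu^{-\de}\le Cd^{\,\bar\tau(p-1)-p},\qquad\text{and}\quad u\ge c\,d^\tau\ \text{ if }\tau\le1 .
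\end{equation}
Suppose in addition that $u\le C\Theta(d)$, where $\Theta$ is nondecreasing and $\Theta(t)/t$ is nonincreasing on $(0,3\diam\Om]$. Then $|u(x)-u(y)|\le C\Theta(|x-y|)$ for $x,y\in\Om$.
\end{Lemma}

\begin{proof}
The reaction is locally bounded, so $u\in C^1(\Om)$ by (R1). Define $\Lambda(t)>0$ by
\[
a(\Lambda(t))\Lambda(t)^\de=t^{1-\ba-\de}.
\]
Then $\Lambda(t)\asymp\Lambda(t')$ when $t\asymp t'$. On $(0,\diam\Om]$, the function $\Lambda$ is bounded if $\tau>1$. If $\tau\le1$, it is bounded below, so that $a(\Lambda)\asymp\Lambda^{p-1}$ and $\Lambda(t)\asymp t^{\tau-1}$.

For $x\in\Om_{r_*/2}$, apply Lemma \ref{lem:low} with $m=0$, $r=d(x)/2$, $F=c_1(3r)^{-\ba}$ and $\la=\e\Lambda(d(x))$, where $\e$ is a small constant. We obtain $u\ge c\,d\Lambda(d)$ in $\Om_{r_*/2}$, and hence in $\Om$ by compactness. As $f\le Cd^{-\ba}$ in $\Om$, it follows that
\[
fu^{-\de}\le Ca(\Lambda(d))/d .
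\]
This proves the last two estimates in \eqref{eq:int}.

Now fix $x\in\Om$ and set $r=d(x)/4$, $\la=u(x)/r$ and $v(y)=u(x+ry)/u(x)$. With $\theta=\la^{p-1}/a(\la)$ we have, in $B_2$,
\[
0\le-\theta\De_pv-(1-\theta)\De_qv=\frac{rfu^{-\de}}{a(\la)}\le C\frac{a(\Lambda(d(x)))}{a(\la)}\le C .
\]
Since $v(0)=1$, (R1) gives $|\na u(x)|\le Cu(x)/d(x)$.

Finally, if $|x-y|\le d(x)/2$, then $d\ge|x-y|$ on the segment $[x,y]$. There $|\na u|\le C\Theta(|x-y|)/|x-y|$. Otherwise $d(x),d(y)\le3|x-y|$, and $u(x)+u(y)\le C\Theta(|x-y|)$.
\end{proof}

The next lemma is used in both directions of Theorem \ref{thm:main}.

\begin{Lemma}\label{lem:cpt}
Let $R_n\to\infty$, $\mu_n\to0^+$ and $\e_n\to0^+$, where zero values of $\mu_n,\e_n$ are allowed. Suppose that $v_n\in W^{1,p}_{loc}(B_{R_n})$ satisfy
\[
0\le v_n\le C(1+|y|),\qquad L_{\mu_n}v_n\le\e_n\ \text{ in }B_{R_n},\qquad\sup_{B_1}v_n\ge\tfrac14 .
\]
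Then a subsequence converges a.e.\ to some $V\in W^{1,p}_{loc}(\R^N)$ with $-\De_pV\le0$ and $V\not\equiv0$.
\end{Lemma}

\begin{proof}
By Caccioppoli's inequality, $v_n$ is bounded in $W^{1,p}_{loc}$. So a subsequence converges to some $V$ weakly in $W^{1,p}_{loc}$, strongly in $L^p_{loc}$ and a.e. By (R2), $V\not\equiv0$.

The nonnegative measures $\nu_n=\e_n-L_{\mu_n}v_n$ are locally bounded in mass and in $W^{-1,p'}$. Moreover
\[
-\De_pv_n=(\e_n+\mu_n\De_qv_n)-\nu_n,
\]
and the bracket tends to zero locally in $W^{-1,p'}$. In this situation the theorem of Boccardo and Murat \cite[Theorem 2.1]{BM} gives $\na v_n\to\na V$ a.e., along a subsequence. Hence $A_p(\na v_n)\rightharpoonup A_p(\na V)$ in $L^{p'}_{loc}$, and $-\De_pV\le0$.
\end{proof}

For the necessity of condition (a) we need a Liouville theorem.

\begin{Lemma}\label{lem:liou}
Let $D:\R^N\to[0,\infty)$ be Lipschitz, $G=\{D>0\}$ and $0<\al<\al'$. Suppose that $W\in C^1(G)$ satisfies
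\[
W\asymp D^{\al'},\qquad|\na W|\le C\frac WD,\qquad-\De_pW\ge c\frac{W^{p-1}}{D^p}\qquad\text{in }G .
\]
If $V\in W^{1,p}_{loc}(\R^N)$, $-\De_pV\le0$ and $0\le V\le CD^\al$, then $V\equiv0$.
\end{Lemma}

\begin{proof}
Fix $\e>0$; the constants below may depend on $\e$. Put $v=(V-\e)^+$, $w=\e W$ and $E=\{y\in G:v>w\}$. Since $0<\al<\al'$, there are $0<t_0<T$ with $t_0\le D\le T$ on $E$. In particular, $v$ and $w$ lie between positive constants on $E$. On $E$ set
\[
\psi=v^p-w^p,\qquad X=\frac{\na v}v,\qquad Y=\frac{\na w}w,
\]
and let $\psi=0$ elsewhere. Note that $Y$ is bounded on $E$.

Let $\chi\ge0$ be Lipschitz with compact support. We test the inequality for $V$ with $\chi\psi/v^{p-1}$ and that for $w$ with $\chi\psi/w^{p-1}$. Both functions are extended by zero outside $E$ and have compact support in $G$. Subtracting, and using $\na\psi=p(v^pX-w^pY)$ on $E$, we get
\[
\int_E\chi\Big[v^p\mathcal R(X,Y)+w^p\mathcal R(Y,X)+c\frac\psi{D^p}\Big]\le\int_E\psi\,|A_p(X)-A_p(Y)|\,|\na\chi| .
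\]
Here $\mathcal R(X,Y)=|X|^p-pA_p(Y)\cdot X+(p-1)|Y|^p$, which is nonnegative by Young's inequality. Because $Y$ is bounded and $D\le T$, on $E$ we have
\[
\mathcal R(X,Y)+cD^{-p}\ge c'(1+|X|^p),\qquad|A_p(X)-A_p(Y)|\le C(1+|X|^p).
\]
As $v^p\ge\psi$, the measure $d\nu=\psi(1+|X|^p)\mathbf 1_E\,dy$ satisfies $\int\chi\,d\nu\le C\int|\na\chi|\,d\nu$. Choosing $\chi=\min\{(R+1-|y|)^+,1\}$ gives
\[
\nu(B_{R+1})\ge(1+C^{-1})\,\nu(B_R)\qquad\text{for all }R>0 .
\]
On the other hand, $d\nu\le(V^p+|\na V|^p)\,dy$, so $\nu(B_R)$ grows at most polynomially by Caccioppoli's inequality. Therefore $\nu=0$, which means that $V\le\e+\e W$ a.e.\ in $G$. Let $\e\to0$, and recall that $V=0$ outside $G$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.} Uniqueness is contained in Theorem \ref{thm:comp}.

\smallskip
\emph{Step 1: approximation.} Let $G_n=\{d>1/n\}$. Minimizing a strictly convex coercive functional, we find $u_n\in W^{1,p}_0(G_n)$ with
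\[
L_\mu u_n=f\,(u_n^++1/n)^{-\de}\qquad\text{in }G_n .
\]
The right-hand side is nonnegative and bounded, so $u_n$ is nonnegative, bounded and $C^1$ in $G_n$. Extend it by zero. Testing with $(u_n-u_{n+1})^+$ shows that $u_n\le u_{n+1}$. For large $n$, a given compact set $K\subset\Om$ lies in a component of $G_n$ on which $f\not\equiv0$. The strong minimum principle and monotonicity then give $u_n\ge c_K>0$ on $K$ for all large $n$.

\smallskip
\emph{Step 2: the upper bound.} Let $s$ be as in (i), and choose $\al>s$ such that $(H_\al)$ holds. The numbers $M_n=\sup_\Om u_n/d^s$ are finite and nondecreasing. We claim that they are bounded.

Suppose that $M_n\to\infty$. Choose $x_n\in G_n$ with $u_n(x_n)\ge\frac12M_nd_n^s$, where $d_n=d(x_n)$, and set
\begin{equation}\label{eq:Dn}
D_n(y)=\frac{d(x_n+d_ny)}{d_n},
\end{equation}
\[
U_n(y)=\frac{u_n(x_n+d_ny)}{M_nd_n^s},\qquad v_n=\big(U_n-\tfrac14\big)^+ .
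\]
The functions $D_n$ are $1$-Lipschitz with $D_n(0)=1$, so we may assume that $D_n\to D$ locally uniformly. We have $U_n\le D_n^s\le(1+|y|)^s$ and $\sup_{B_1}v_n\ge\frac14$.

On $\{v_n>0\}$ we have $U_n>\frac14$ and $D_n\ge t_0:=4^{-1/s}$. On this set the rescaled equation gives $L_{\mu_n}U_n\le\e_n$, where
\[
\mu_n=\mu\,(M_nd_n^{s-1})^{q-p},\qquad\e_n=CM_n^{-(p-1+\de)}d_n^{(\tau-s)(p-1+\de)} .
\]
Both tend to zero, since $s<1$, $s\le\tau$ and $d_n$ is bounded. Test the rescaled equation with $\phi\min\{v_n/k,1\}$, where $0\le\phi\in C_c^\infty(\R^N)$, and let $k\to0$. This yields $L_{\mu_n}v_n\le\e_n$ in $\R^N$.

By Lemma \ref{lem:cpt} there is a limit $V\not\equiv0$ with $-\De_pV\le0$. It satisfies $0\le V\le(1+|y|)^s$ and vanishes a.e.\ on $\{D<t_0\}$. Let $\xi_n$ be a boundary point of $(\Om-x_n)/d_n$ with $|\xi_n|=1$. Fix $r>0$ and $R>r+1$. For large $n$, $V$ vanishes a.e.\ on $B_R(\xi_n)\cap\{D_n<t_0/2\}$. So $V$ is admissible in $B_R(\xi_n)$ for the domain $(\Om-x_n)/d_n$, and $(H_\al)$ gives
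\[
\sup_{B_r}V\le C\Big(\frac{r+1}R\Big)^\al(R+2)^s .
\]
Letting $R\to\infty$ we obtain $V\equiv0$, a contradiction.

\smallskip
\emph{Step 3: proof of (i).} By Steps 1 and 2, $u_n$ increases to a positive function $u\le Cd^s$, and the right-hand sides are locally uniformly bounded. By (R1) the convergence holds in $C^1_{loc}(\Om)$, so $u$ is a local solution. Each $(u-\e)^+$ has compact support, so $u$ solves $(P)$. Lemma \ref{lem:int} gives $u\in C^{0,s}(\ov\Om)$ and $|\na u^{1/s}|\le C$. Since $u^{1/s}$ vanishes continuously on $\pa\Om$, it belongs to $W^{1,p}_0(\Om)$.

\smallskip
\emph{Step 4: the direct implications in (ii).} Now $\tau<1$, so every local solution satisfies $u\ge c\,d^\tau$. Taking $s=\tau$ in (i) gives (a)$\Rightarrow$(b). The lower bound also gives (c)$\Rightarrow$(b) and the last assertion of the theorem. Lemma \ref{lem:int} gives (b)$\Rightarrow$(c).

\smallskip
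\emph{Step 5: (b) implies (a).} Since $\ba+\tau\de=p-\tau(p-1)$, there are $c_3,C_3>0$ with
\begin{equation}\label{eq:sb}
c_3\frac{u^{p-1}}{d^p}\le L_\mu u\le C_3\frac{u^{p-1}}{d^p},\qquad|\na u|\le C_3\frac ud\qquad\text{in }\Om_{r_*}.
\end{equation}
Fix $m>1$ with $(m-1)(p-1)C_3^p\le c_3/2$, and then $\al$ with $\tau<\al<\min\{m\tau,1\}$. We show that $(H_\al)$ holds.

For $v\le1$ admissible in $B_R(\xi)$, with $R\le\diam\Om$, put $\ell(x)=R-|x-\xi|$ and
\[
S(v)=\sup_{\Om\cap B_R(\xi)}v\,(\ell/d)^\al .
\]
This is finite because $v$ vanishes where $d$ is small. For $r\le R/2$ we have $v\le S(v)(2r/R)^\al$ in $B_r(\xi)$. So it suffices to bound $S(v)$ independently of $v,\xi,R$.

Suppose that $S(v_n)\to\infty$ for some such functions $v_n$, with corresponding weights $\ell_n$. Choose Lebesgue points $x_n$ of $v_n$ with
\[
v_n(x_n)R_n^\al\ge\tfrac12S(v_n),\qquad\text{where }d_n=d(x_n),\quad R_n=\ell_n(x_n)/d_n .
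\]
Since $v_n\le1$, we have $R_n\to\infty$, and hence $d_n\to0$. Define $D_n$ by \eqref{eq:Dn} and assume that $D_n\to D$ locally uniformly. For $|y|<R_n/2$ we have $\ell_n(x_n+d_ny)\ge\ell_n(x_n)/2$. Therefore
\[
V_n(y):=\frac{v_n(x_n+d_ny)}{v_n(x_n)}\le4D_n(y)^\al\quad\text{in }B_{R_n/2},\qquad\sup_{B_1}V_n\ge1 .
\]
Lemma \ref{lem:cpt} yields $V\not\equiv0$ with $-\De_pV\le0$ and $0\le V\le4D^\al$ in $\R^N$.

Next rescale the solution at the same points: $U_n(y)=d_n^{-\tau}u(x_n+d_ny)$. Then $U_n\asymp D_n^\tau$ uniformly in $n$. On each compact subset of $G=\{D>0\}$ and for large $n$, the inequalities \eqref{eq:sb} hold with $u,d,\mu$ replaced by $U_n$, $D_n$ and $\mu d_n^{(1-\tau)(p-q)}$. The last quantity tends to zero. By (R1), a subsequence converges in $C^1_{loc}(G)$ to a function $U$ with
\[
U\asymp D^\tau,\qquad|\na U|\le C_3U/D,\qquad-\De_pU\ge c_3U^{p-1}D^{-p}.
\]
For $W=U^m$ we have, in the weak sense,
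\[
-\De_pW=m^{p-1}U^{(m-1)(p-1)}\Big(-\De_pU-(m-1)(p-1)\frac{|\na U|^p}U\Big)\ge\frac{c_3}2\,\frac{W^{p-1}}{D^p}.
\]
Lemma \ref{lem:liou} with $\al'=m\tau$ gives $V\equiv0$, a contradiction. Thus $\al_p(\Om)\ge\al>\tau$. \qed

\medskip
As in \cite{An,H2}, a strong barrier yields Hardy's inequality.

\begin{Lemma}\label{lem:hardy}
If $\al_p(\Om)>0$, then $\int_\Om|\phi|^pd^{-p}\le C\int_\Om|\na\phi|^p$ for all $\phi\in W^{1,p}_0(\Om)$.
\end{Lemma}

\begin{proof}
Choose $\ba'\in(0,p)$ with $\tau'=1-\ba'/p<\al_p(\Om)$. Apply Theorem \ref{thm:main} with $\mu=0$, $\de=1$ and $f=d^{-\ba'}$. It gives $w\asymp d^{\tau'}$ with $-\De_pw\ge c\,w^{p-1}d^{-p}$ in $\Om$. For $\phi\in C_c^\infty(\Om)$, test with $|\phi|^p/w^{p-1}$ and use Young's inequality in the form $A_p(\na w)\cdot\na(|\phi|^p/w^{p-1})\le|\na\phi|^p$. The general case follows by density.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:sob}.} Suppose first that $I=\int_\Om d^{\,p(\rho\bar\tau-1)}$ is finite. Integration along parallel lines shows that $\int_\Om d^{-1}=\infty$. Hence $\rho\ge\rho\bar\tau>1-\frac1p$, and $\gamma=p\rho-(p-1)$ is positive. For $\e>0$ put
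\[
\begin{aligned}
w&=(u^\rho-\e^\rho)^+,&\phi&=(u^\gamma-\e^\gamma)^+&&\text{if }\rho\le1,\\
w&=((u-\e)^+)^\rho,&\phi&=((u-\e)^+)^\gamma&&\text{if }\rho>1 .
\end{aligned}
\]
These are Lipschitz functions with compact support, and $|\na w|^p=(\rho^p/\gamma)A_p(\na u)\cdot\na\phi$. Also $\phi\le w^{\gamma/\rho}$; for $\rho\le1$ this follows from $\gamma\le\rho$. Test the equation with $\phi$ and discard the nonnegative $q$-term. By \eqref{eq:int} and H\"older's inequality,
\[
\int_\Om|\na w|^p\le C\int_\Om d^{\,\bar\tau(p-1)-p}\,w^{\gamma/\rho}\le C\Big(\int_\Om\frac{w^p}{d^p}\Big)^{\frac\gamma{p\rho}}I^{\frac{p-1}{p\rho}} .
\]
Since $\gamma<p\rho$, Lemma \ref{lem:hardy} bounds $w$ in $W^{1,p}_0(\Om)$ independently of $\e$. Letting $\e\to0$ gives $u^\rho\in W^{1,p}_0(\Om)$.

Conversely, let $u^\rho\in W^{1,p}_0(\Om)$, so that $\int_\Om u^{p\rho}d^{-p}<\infty$. If $\tau\le1$, the bound $u\ge c\,d^\tau$ gives $I<\infty$.

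If $\tau>1$, then $|\Om_t|\le Ct$ by assumption, and it suffices to show that $\rho>1-\frac1p$. If not, then $\int_\Om(u/d)^{p-1}d^{-1}<\infty$, because $u$ is bounded. Hence
\[
\frac1t\int_{\Om_{2t}\setminus\Om_t}(u/d)^{p-1}\to0\qquad\text{as }t\to0 .
\]
By H\"older's inequality and $|\Om_{2t}|\le Ct$, the same holds with exponent $q-1$. Testing with $\phi_t=\min\{(d/t-1)^+,1\}$ and using \eqref{eq:int}, we find
\[
\int_\Om fu^{-\de}\phi_t\le\frac Ct\int_{\Om_{2t}\setminus\Om_t}a(u/d)\to0 .
\]
This is impossible, as $\phi_t$ increases to $1$ and $f\not\equiv0$. \qed

\section{Comparison principle and non-existence result}

The difficulty in Theorem \ref{thm:comp} is that $v$ need not have finite energy. We show that its energy is finite on the set where the comparison could fail.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:comp}.} Fix $\e,k>0$ and put $w=(u-\e)^+\in W^{1,p}_0(\Om)$. Choose $\phi_n\in C_c^\infty(\Om)$ converging to $w$ in $W^{1,p}(\Om)$, and let $w_n=\min\{w,\phi_n^+\}$. Then $w_n\to w$ in $W^{1,p}(\Om)$, and we may assume that the convergence also holds a.e.

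The function $\psi_n=\min\{(w_n-v)^+,k\}$ is bounded, has compact support and belongs to $W^{1,p}(\Om)$. Where it is positive we have $u>v$, and $\na u=\na w$ a.e. Testing both inequalities with $\psi_n$ and subtracting, we obtain
\begin{equation}\label{eq:cp}
\int_{E_n}\big(\A(\na w)-\A(\na v)\big)\cdot(\na w_n-\na v)\le\int_\Om f(u^{-\de}-v^{-\de})\psi_n\le0,
\end{equation}
where $E_n=\{0<w_n-v<k\}\Subset\Om$. Since $\A(X)\cdot X\ge|X|^p$ and $|\A(X)|\le2|X|^{p-1}+1$, Young's inequality turns \eqref{eq:cp} into
\[
\int_{E_n}|\na v|^p\le C\int_\Om\big(1+|\na w|^p+|\na w_n|^p\big)\le C,
\]
with $C$ independent of $n$. Using \eqref{eq:cp} once more,
\[
\int_{E_n}\big(\A(\na w)-\A(\na v)\big)\cdot(\na w-\na v)\le\big\|\A(\na w)-\A(\na v)\big\|_{L^{p'}(E_n)}\|\na w-\na w_n\|_{L^p(\Om)}\to0 .
\]
Almost every point of $\{0<w-v<k\}$ lies in $E_n$ for all large $n$. By Fatou's lemma and strict monotonicity, $\na w=\na v$ a.e.\ on this set.

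As $k$ is arbitrary, $(w-v)^+$ has zero gradient and so equals a constant $c\ge0$. Then $c=\min\{w,c\}\in W^{1,p}_0(\Om)$, and Poincar\'e's inequality gives $c=0$. Thus $u\le v+\e$ for every $\e>0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:non}.} Suppose that $v$ is a supersolution, and let $m=\inf_\Om v\in[0,\infty)$. Let $t=\min\{r_*/2,1\}$, $x\in\Om_t$ and $r=d(x)/2$. Since $\ba\ge p$, we have $f\ge F:=c\,r^{-p}$ in $B_r(x)$. For $\la=\e/r$ with $\e\in(0,1)$ small and independent of $x$,
\[
Na(\la)\le2N\e^{q-1}r^{1-p}\le rF(m+1)^{-\de}\le rF(m+r\la)^{-\de}.
\]
Lemma \ref{lem:low} gives $v\ge m+c_0\e$ a.e.\ in $\Om_t$. So $(m+c_0\e-v)^+$ has compact support in $\Om$, and using it as a test function shows that it vanishes. This contradicts the definition of $m$. \qed

\section{H\"older regularity}

The following lemma compares two functions whose $p$-Laplacians are ordered only up to an error of relative size $d^\kappa$.

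\begin{Lemma}\label{lem:tr}
Let $\al_p(\Om)>0$ and $s,\sg,\kappa>0$. Let $v\in C^1(\Om)$ satisfy $0<v\le Cd^s$ and $|\na v|\le Cv/d$. Let $w\ge c\,d^\sg$ be either bounded and $p$-superharmonic, or of class $C^1$ with $|\na w|\le Cw/d$. Suppose that
\begin{equation}\label{eq:tr}
\int_\Om\big(A_p(\na v)-A_p(M\na w)\big)\cdot\na\phi\le C\int_\Om d^\kappa\Big(\frac vd\Big)^{p-1}\Big(|\na\phi|+\frac\phi d\Big)
\end{equation}
for all $M\ge1$ and all bounded $0\le\phi\in W^{1,p}(\Om)$ with compact support which vanish outside $\{v>Mw\}$, with $C$ independent of $M$ and $\phi$. Then $v/w$ is bounded in $\Om$.
\end{Lemma}

\begin{proof}
For $t>0$ let $M(t)=\max\{1,\sup_{\{v\ge t\}}v/w\}$. This is finite, since $\{v\ge t\}$ is compact. Fix a small $t$ and put
\[
M=M(t),\qquad z=v-Mw,\qquad E_k=\{z>k\},\qquad\e=t^{\kappa/\sg},\qquad h=\e^{1/(4p)} .
\]
Let $d\nu=d^{-p}dx$. All constants below are independent of $t$. On $E_0$ we have $c\,d^\sg\le Mw<v<t$, and therefore $d^\kappa\le C\e$ and $|\na v|\le Ct/d$. For $k>0$ we have $E_k\Subset\Om$.

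\smallskip
\emph{Step 1: decay of the level sets.} We claim that, a.e.\ on $E_0$,
\begin{equation}\label{eq:pt}
|\na z|^p\le C\e^{-1/2}\big(A_p(\na v)-A_p(M\na w)\big)\cdot\na z+\e^{p/2}(t/d)^p .
\end{equation}
This is clear where $|\na z|\le\e^{1/2}t/d$. Elsewhere
\[
|\na z|\le|\na v|+|M\na w|\le C\e^{-1/2}|\na z|,
\]
and \eqref{eq:pt} follows from \eqref{eq:mono}, both for $p\ge2$ and for $p<2$.

For $k>0$, integrate \eqref{eq:pt} over $E_k$ and use \eqref{eq:tr} with $\phi=(z-k)^+\le t$. We get
\[
\int_{E_k}|\na z|^p\le C\e^{1/2}\int_{E_k}\Big(\frac td\Big)^{p-1}\Big(|\na z|+\frac td\Big).
\]
By Young's inequality, $\int_{E_k}|\na z|^p\le C\e^{1/2}t^p\nu(E_k)$. Applying Lemma \ref{lem:hardy} to $(z-k)^+$ gives $(ht)^p\nu(E_{k+ht})\le C\e^{1/2}t^p\nu(E_k)$, that is,
\begin{equation}\label{eq:dec}
\nu(E_{k+ht})\le C\e^{1/4}\nu(E_k).
\end{equation}

On $E_{ht}$ we have $v>ht$, so $d\ge c(ht)^{1/s}$. Recall that $h$ is a fixed positive power of $t$. Hence there is $K>0$ such that, for small $t$:
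\begin{itemize}
\item $\nu(E_{ht})\le t^{-K}$;
\item $\nu(F)\ge t^K$ whenever $x\in E_{ht}$ and $F$ fills at least half of $B_{hd(x)/2}(x)$.
\end{itemize}
Fix an integer $j$ with $(j-1)\kappa/(4\sg)>2K$. Applying \eqref{eq:dec} $j-1$ times, we obtain, for small $t$,
\begin{equation}\label{eq:small}
\nu(E_{jht})<t^K .
\end{equation}

\emph{Step 2: a pointwise bound.} We show that $z\le C_4ht$ in $\Om$. We may assume that $Z=\sup z>ht$. The function $z$ is upper semicontinuous and $z\le Cd^s$, so $Z$ is attained at some $x\in E_{ht}$. Since $v(x)<t$ and $|\na\log v|\le C/d$, we have $|v-v(x)|\le C_5ht$ in $B=B_{hd(x)}(x)$.

We claim that $Mw\le Mw(x)+Cht$ on a set $F$ filling at least half of $B_{hd(x)/2}(x)$. If $|\na w|\le Cw/d$, this follows in the same way from $Mw(x)<t$. If $w$ is $p$-superharmonic, the inequality $z\le z(x)$ shows that $Mw-Mw(x)+C_5ht$ is nonnegative in $B$. This function is $p$-superharmonic and equals $C_5ht$ at $x$. The claim then follows from the weak Harnack inequality \cite[Theorem 3.59]{HKM} and Chebyshev's inequality.

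Thus $z\ge Z-Cht$ on $F$, and $\nu(F)\ge t^K$. By \eqref{eq:small}, $F$ is not contained in $E_{jht}$, so $Z\le(C+j)ht$.

\smallskip
\emph{Step 3: conclusion.} On $\{v\ge t/2\}$ we now have $Mw\ge v-C_4ht\ge(1-2C_4h)v$. Therefore, for all small $t$,
\[
M(t/2)\le\big(1-2C_4t^{\kappa/(4p\sg)}\big)^{-1}M(t).
\]
The product of these factors over dyadic values of $t$ converges, so $M(t)$ remains bounded as $t\to0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:Q}.} Let $Q_\sg$ be the infimum of all $p$-superharmonic majorants of $d^\sg$. Its lower semicontinuous regularization is $p$-superharmonic \cite[Chapter 7]{HKM} and still majorizes the continuous function $d^\sg$. So $Q_\sg$ is itself $p$-superharmonic. Being bounded, it is a weak supersolution in $W^{1,p}_{loc}(\Om)$.

By Theorem \ref{thm:main} and Lemma \ref{lem:int}, each of $u,u_0$ satisfies the pointwise assumptions on both $v$ and $w$ in Lemma \ref{lem:tr}, with $\tau$ in place of $\sg$. Since $u\ge c\,d^\tau$, we also have
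\begin{equation}\label{eq:qerr}
|\na u|^{q-1}\le Cd^{(1-\tau)(p-q)}(u/d)^{p-1}.
\end{equation}

Take first $v=u_0$ and $w=u$. The left-hand side of \eqref{eq:tr} equals
\[
\int_\Om f\big(u_0^{-\de}-M^{p-1}u^{-\de}\big)\phi+\mu M^{p-1}\int_\Om A_q(\na u)\cdot\na\phi .
\]
On $\{u_0>Mu\}$ the first integrand is nonpositive. On the same set, \eqref{eq:qerr} gives $M^{p-1}|\na u|^{q-1}\le Cd^{(1-\tau)(p-q)}(u_0/d)^{p-1}$. Hence \eqref{eq:tr} holds, and $u_0\le Cu$.

For $v=u$ and $w=u_0$, the reaction terms again have the right sign, and the only error is $-\mu\int A_q(\na u)\cdot\na\phi$. It is controlled by \eqref{eq:qerr}, so $u\le Cu_0$. A multiple of $u_0$ is a $p$-superharmonic majorant of $d^\tau$, and therefore $Q_\tau\le Cu_0\le Cu$.

Next take $v=u$ and $w=Q_\sg$ with $\sg<\tau$. On $\{u>MQ_\sg\}$ we have $u>d^\sg$, so
\[
fu^{-\de}\le C\frac{u^{p-1}}{d^p}\Big(\frac{d^\tau}u\Big)^{p-1+\de}\le Cd^{(\tau-\sg)(p-1+\de)}\frac{u^{p-1}}{d^p}.
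\]
Together with \eqref{eq:qerr} and $-\De_pQ_\sg\ge0$, this gives \eqref{eq:tr}. Hence $u\le C_\sg Q_\sg$. The function $Q_\tau^{\sg/\tau}$ is a concave increasing function of $Q_\tau$, so it is a $p$-superharmonic majorant of $d^\sg$. This completes the proof of \eqref{eq:Q}.

By Lemma \ref{lem:int}, for $s<1$ we have $u\in C^{0,s}(\ov\Om)$ if and only if $u\le Cd^s$. The formula for the H\"older exponent now follows from \eqref{eq:Q}.

Finally, let $p>N$, $\Om=B_1\setminus\{0\}$ and $\tau=\frac{p-N}{p-1}$. Then $d^\tau=\min_{\xi\in\pa\Om}|x-\xi|^\tau$ is $p$-superharmonic, so $Q_\tau=d^\tau$. Since $\al_p(\Om)=\tau$, Theorem \ref{thm:main}(ii) shows that $u/Q_\tau$ is unbounded. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:weak}.} By Proposition \ref{prop:alpha} and Theorem \ref{thm:main}, the solution exists and vanishes continuously on $\pa\Om$. We use Lieberman's regularized distance \cite{L85}. This is a function $\zeta$, of class $C^2$ in a strip $\Om_{t_1}$, which satisfies there
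\[
\zeta\asymp d,\qquad|\na\zeta|\asymp1,\qquad|D^2\zeta|\le C\omega(\zeta)/\zeta .
\]
For $X\ne0$, the eigenvalues of the symmetric matrix $D\A(X)$ are comparable to $a(|X|)/|X|$. Consequently, if $\Phi\in C^2$ and $\Phi'>0$, then
\begin{equation}\label{eq:bar}
L_\mu\Phi(\zeta)=\frac{a(\Phi'(\zeta))}\zeta\Big(-b_1\frac{\zeta\Phi''(\zeta)}{\Phi'(\zeta)}+b_2\,\omega(\zeta)\Big),\qquad K^{-1}\le b_1\le K,\quad|b_2|\le K,
\end{equation}
where $K\ge1$ does not depend on $\Phi$.

In cases (i) and (ii) we construct functions $z=\Phi(\zeta)$, proportional to a parameter $M$, on a strip $\Om_{t_0}$ independent of $M$. For large $M$ they are supersolutions with $z\ge u$ on $\{d=t_0\}$. For small $M$ they are subsolutions with $z\le u$ on $\{d=t_0\}$. Testing with $(u-z-\e)^+$ or $(z-u-\e)^+$, which have compact support in the strip, extends these inequalities to $\Om_{t_0}$. The moduli of continuity then follow from Lemma \ref{lem:int}.

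\smallskip
(i) The function $I(t)=\int_0^t(\omega(r)+r^{1-\ba-\de})\frac{dr}r$ is bounded on bounded intervals. Define $\Phi_\pm$ by $\Phi_\pm(0)=0$ and $\Phi_\pm'=Me^{\pm K^2I}$. Then $\Phi_\pm(\zeta)\asymp Md$, and \eqref{eq:bar} gives
\[
L_\mu\Phi_+(\zeta)\le0,\qquad L_\mu\Phi_-(\zeta)\ge c\,a(M)\,d^{-\ba-\de}.
\]
So $\Phi_+(\zeta)$ is a subsolution, and $\Phi_-(\zeta)$ is a supersolution for large $M$.

\smallskip
(ii) Let $b=\frac1{p-\ba}=\frac1{p-1+\de}$, $l=\log\frac1\zeta$ and $z=M\zeta l^b$. As $\zeta\to0$ we have $\Phi'\asymp Ml^b$, $-\zeta\Phi''/\Phi'=(b+o(1))/l$ and $\omega(\zeta)=o(1/l)$, uniformly in $M$. Since $b(p-1)-1=-b\de$, on a small strip we get
\[
L_\mu z\asymp\frac{a(Ml^b)}{\zeta\,l},\qquad fz^{-\de}\asymp M^{-\de}\,\frac{l^{b(p-1)}}{\zeta\,l}.
\]
We have $a(Ml^b)\ge M^{p-1}l^{b(p-1)}$. If $M\le1\le l$, we also have $a(Ml^b)\le2M^{q-1}l^{b(p-1)}$. Thus $z$ is a supersolution for large $M$ and a subsolution for small $M$.

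\smallskip
(iii) We adapt the classical examples showing the need for a Dini condition in boundary gradient estimates; compare \cite{Wi}. Given a modulus $\omega$, choose $r_0$ with $\omega(r_0)\le\frac14$, and put $\eta(r)=\int_0^r\omega$. By concavity, $r\omega(r)/2\le\eta(r)\le r\omega(r)$. Let $\Om$ be a bounded $C^{1,\omega}$ domain which coincides in $B_{2r_0}$ with $\{x_N>-2\eta(2|x'|)\}$. For $\kappa\in(0,1)$ and $0<r=|x|\le r_0$ set
\[
J(r)=\exp\Big(\kappa\int_r^{r_0}\frac{\eta(t)}{t^2}\,dt\Big),\qquad\psi(x)=J(r)\big(x_N+\eta(r)\big).
\]
Then $|J'|\le\kappa J\omega/r$ and $|J''|\le4\kappa J\omega/r^2$. The function $\psi$ is locally $C^{1,1}$ away from $0$, and it tends to $0$ at the origin since $J\le(r_0/r)^\kappa$. As $\omega$ is increasing,
\[
|\na\psi-Je_N|\le3\omega J<J,\qquad D^2\psi\ge\frac{J\omega}r\Big(\mathrm{Id}-\frac{x\otimes x}{r^2}-C(N)\kappa\,\mathrm{Id}\Big)\quad\text{a.e.}
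\]
The ratio of the eigenvalues of $D\A$ is bounded in terms of $p$ and $q$, and $N\ge2$. So we can fix $\kappa=\kappa(N,p,q)$ such that $L_\mu(m\psi)\le0$ in $B_{r_0}\setminus\{0\}$ for every $m>0$.

If $\psi(x)\ge0$ and $x_N\le0$, then $|x_N|\le r/4$, so $r\le2|x'|$ and $x_N\ge-\eta(2|x'|)$. Hence $\{0<|x|\le r_0:\psi(x)\ge0\}\subset\Om$. Choose $m>0$ such that $m\psi\le u$ on the compact set $\{\psi\ge0\}\cap\pa B_{r_0}$. Testing with $(m\psi-u-\e)^+$ gives $m\psi\le u$ in $\Om\cap B_{r_0}$. Since $d(te_N)\le t$, we conclude that
\[
u(te_N)\ge m\,t\exp\Big(\frac\kappa2\int_t^{r_0}\frac{\omega(r)}r\,dr\Big)\ge m\,d(te_N)\exp\Big(\frac\kappa2\int_t^{r_0}\frac{\omega(r)}r\,dr\Big).
\]
If the Dini integral diverges, $u/d$ is unbounded.

For the second statement, carry out the construction with a modulus equal to $A/\log\frac1t$ near $0$. The constant $A$ does not change the class $C^{1,\omega}$. We obtain $u(te_N)\ge c\,t\log^{\kappa A/2}\frac1t$, which contradicts $u\le C\Theta(d)$ as soon as $\kappa A/2>1/(p-\ba)$. \qed

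\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.} Since $\tau<1$, the first assertion follows from Theorem \ref{thm:main}(ii) and Proposition \ref{prop:alpha}(iii). The second follows from Theorem \ref{thm:main}(ii) and Proposition \ref{prop:alpha}(ii), the punctured ball being a counterexample when $\tau\ge\frac{p-N}{p-1}$. \qed

\end{document}
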